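\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}{Definition}
\newenvironment{proof}{\noindent{\bf Proof.\ }}{\hfill$\Box$\medskip}

\begin{document}
\title{Decomposing graphs into few interval colorable subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An interval coloring of a graph is a proper edge coloring by integers in which the colors at each vertex are consecutive. Let $\theta(G)$ be the least number of interval colorable subgraphs into which the edges of $G$ can be partitioned, and let $\theta(n)$ be its maximum over all $n$-vertex graphs. The best previous bounds were $\Omega(\log n/\log\log n)\le\theta(n)\le n^{5/6+o(1)}$. We prove the following.

\noindent (i) $\theta(G)=O(\log\Delta)$ for every graph of maximum degree $\Delta\ge2$.

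\noindent (ii) $\theta(G)=O(1)$ for every biregular graph.

\noindent (iii) $\theta(n)=\Theta(\log n)$.

\noindent This settles two conjectures of Axenovich, Gir\~ao, Hollom, Portier, Powierski, Savery, Tamitegama and Versteegen.
\end{abstract}

\section{Introduction}

Graphs are finite and, apart from one example in Section 4, simple. We write $d_H(x)$ for the degree of $x$ in a graph $H$, and $d_S(x)$ for the number of its neighbors in a vertex set $S$. A bipartite graph is {\em $(a,b)$-biregular} if all degrees are $a$ on one side and $b$ on the other.

\begin{defin}
An {\em interval coloring} is a proper edge coloring by integers in which the colors at every vertex form a set of consecutive integers. The {\em interval thickness} $\theta(G)$ is the least number of parts in a partition of $E(G)$ into subgraphs that have interval colorings.
\end{defin}

Put
$$\theta(n)=\max\{\theta(G):|V(G)|=n\}.$$
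Thus any collection of meetings of equal length between distinct pairs of $n$ people can be held in $\theta(n)$ days, with nobody waiting between two meetings on the same day.

Interval colorings were introduced by Asratian and Kamalian (see \cite{AK}). The thickness was defined by Asratian, Casselgren and Petrosyan \cite{ACP}, who bounded it by a linear function of the maximum degree. Axenovich and Zheng \cite{AZ} showed that $\theta(n)=o(n)$. Axenovich, Gir\~ao, Hollom, Portier, Powierski, Savery, Tamitegama and Versteegen \cite{Ax} proved that
$$\Omega(\log n/\log\log n)\le\theta(n)\le n^{5/6+o(1)},$$
and conjectured that $\theta(n)=n^{o(1)}$. Their decompositions consist of forests and regular graphs, and they observed that such decompositions cannot give a bound of $o(\sqrt n)$. Our first result proves the conjecture in a strong form.

\begin{theorem}\label{t1}
There is an absolute constant $c_1$ such that $\theta(G)\le c_1\log\Delta$ for every graph $G$ of maximum degree $\Delta\ge2$.
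\end{theorem}

A conjecture of Hansen from 1992 (see \cite{JT}) asserts that every biregular graph has an interval coloring. It is open already for $(3,4)$-biregular graphs; see \cite{CP} for a recent account. The weaker statement that biregular graphs have bounded thickness was conjectured in \cite{Ax}. For $(a,b)$-biregular graphs with $a\le b$, the results of \cite{ACP} give the bound $\min\{a,\lceil b/3\rceil\}$. We prove this conjecture as well.

\begin{theorem}\label{t2}
There is an absolute constant $c_2$ such that $\theta(G)\le c_2$ for every biregular graph $G$.
\end{theorem}

For general graphs the logarithm is needed, even under a relaxation suggested by Bollob\'as (see \cite{Ax}). An {\em $\alpha$-interval coloring} is a proper edge coloring in which the colors at each vertex of degree $d$ lie in an interval of at most $\alpha d$ integers.

\begin{theorem}\label{t3}
For every integer $L\ge1$ there is a nonempty bipartite graph $G$ on at most $2\cdot16^L$ vertices such that, for every integer $\alpha\ge1$, every subgraph of $G$ with an $\alpha$-interval coloring has at most $66\alpha|E(G)|/L$ edges.
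\end{theorem}

Theorems \ref{t1} and \ref{t3} give $\theta(n)=\Theta(\log n)$. They also show that the largest thickness is $\Theta(\log\Delta)$ for graphs of maximum degree $\Delta$, and $\Theta(\log m)$ for graphs with $m$ edges.

Parts of our proofs resemble the way Alon, Krivelevich and Sudakov \cite{AKS} treat nearly regular subgraphs, one dyadic range of degrees at a time. In their Proposition 2.2 they dispose of the vertices of large degree so that the maximum degree halves, and then repeat. We run a similar loop while halving the range of colors, and dispose of a vertex by giving it the entire current range. The nested matchings of Pyber \cite{Py}, which are cut into dyadic blocks in \cite[Theorem 4.1]{AKS}, form an interval coloring, and we join our partial colorings in the same nested fashion. Finally, the graph of \cite[Proposition 1.5]{AKS} has one layer for each dyadic scale, and a geometric series shows that a nearly regular induced subgraph takes only a bounded number of layers' worth of vertices. We apply a similar count inside each short window of colors. Random layered graphs were already used in \cite{Ax}; counting by windows is what removes their factor of $\log\log n$.

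Section 2 contains the two upper bounds, Section 3 the lower bound, and Section 4 some remaining questions. Our constants are far from optimal. A number is {\em large} if it exceeds a suitable absolute constant, and $x=y\pm z$ means $|x-y|\le z$.

\section{Upper bounds}

We call the vertices on the two sides of a bipartite graph {\em jobs} and {\em machines}. A {\em schedule of length $T$} is a subgraph with an interval coloring in which every machine sees exactly the colors $1,\dots,T$. By K\"onig's edge coloring theorem, a subgraph in which all machines have degree $T$ and all jobs have degree $0$, $1$ or $T$ can be colored as a schedule.

To {\em concatenate} edge-disjoint schedules, shift the colors of each by the total length of the preceding ones. If their machine sets satisfy $B_1\supseteq B_2\supseteq\cdots$ and no job has edges in two of them, the result is an interval coloring. If moreover the sets $B_i$ are equal, it is a schedule.

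We need three standard tools. The first follows from the integrality of network flows.

\begin{lemma}\label{round}
A bipartite graph with edge weights in $[0,1]$ has a subgraph in which the degree of every vertex is the floor or the ceiling of the total weight at that vertex.
\end{lemma}

\begin{lemma}[Beck and Fiala \cite{BF}]\label{bf}
If all jobs have degree at most $a$ and $0\le\rho\le1$, then there is a set $S$ of jobs with $d_S(x)=\rho d(x)\pm a$ for every machine $x$.
\end{lemma}

\begin{lemma}\label{conc}
Let $z$ be large and $\mu\ge\ln^2z$. Consider finitely many independent random variables and a finite family of sums of indicators, where the terms of each sum are determined by distinct single variables. Suppose that each sum has expectation at most $\mu$ and shares variables with at most $z^{10}$ others. Then with positive probability all the sums are within $\sqrt\mu\ln z$ of their expectations.
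\end{lemma}

Indeed, by Chernoff's inequality each sum fails with probability at most $2\exp(-\frac13\ln^2z)$, so the Local Lemma applies (see \cite{AS}).

\subsection{The general case}

The main step is to find a schedule of length $T$ when all jobs have degree at most $2T$ and all machines have degree at least a large multiple of $T$. For the induction we allow a set $P$ of jobs that are already committed to all $T$ colors.

Let $T_0$ be a large power of $2$, and put
$$K=4T_0,\qquad g(T)=K(T-T^{3/4}).$$

\begin{lemma}\label{main}
Let $T\ge T_0$ be a power of $2$. Let $H$ be a bipartite graph whose jobs are partitioned into sets $P$ and $A$, and put $r(x)=T-d_P(x)$ for each machine $x$. Suppose that

\noindent (i) all jobs in $P$ have degree $T$, and $r(x)\ge0$ for all $x$;

\noindent (ii) all jobs in $A$ have degree at most $2T$;

\noindent (iii) $d_A(x)\ge2r(x)+g(T)$ whenever $r(x)>0$.

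\noindent Then $H$ has a schedule of length $T$ containing all the edges at $P$.
\end{lemma}

\begin{proof}
Suppose first that $T=T_0$, so that $g(T)\ge2T^2$. For each $x$ with $r(x)>0$, give every edge from $x$ to $A$ the weight $r(x)/d_A(x)\le1/(2T)$. Lemma \ref{round} selects $r(x)$ of these edges at each $x$, and at most one at each job. Together with the edges at $P$ they form a schedule.

Now let $T\ge2T_0$ and assume the lemma for $T/2$. Deleting edges if necessary, we may assume that $d_A(x)\le2KT\le4T^2$ for all $x$. We will move some jobs to $P$, so that the degrees of the others can be reduced to $T$, and then split the graph in two.

\medskip\noindent{\bf Step 1: choosing jobs.}
We maintain nonnegative multiples $\rho(x)$ of $1/2$, starting with $\rho=r$. As long as some unchosen $v\in A$ satisfies
\begin{equation}\label{e1}
\sum_{x\in N(v)}\min\{1,\rho(x)\}\ge T,
\end{equation}
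choose it. Give each edge $vx$ with $\rho(x)>0$ a weight in $\{1/2,1\}$ not exceeding $\rho(x)$, so that these weights sum to exactly $T$. This is possible because the smallest available sum is at most $T$ by (ii), the largest is at least $T$ by (\ref{e1}), and one can pass between them in steps of $1/2$. Subtract the weight of each edge $vx$ from $\rho(x)$.

Let $A'$ be the set of jobs that are never chosen, and from now on let $\rho$ denote the final values. If $\rho(x)>0$, then every chosen neighbor of $x$ reduced $\rho(x)$ by at least $1/2$. Hence
\begin{equation}\label{e2}
d_{A'}(x)\ge2\rho(x)+g(T)\qquad\mbox{whenever }\rho(x)>0.
\end{equation}

\medskip\noindent{\bf Step 2: rounding.}
In the graph of edges of weight $1/2$, the vertices of odd degree are exactly the machines for which $\rho(x)$ is not an integer. Decompose this graph into trails so that every vertex of odd degree is an end of exactly one open trail, and no other vertex is. All the trails have even length. From each trail keep one of its two sets of alternate edges, chosen independently and uniformly. Keep also all edges of weight $1$, and delete the other edges at the chosen jobs.

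Every chosen job now has degree $T$. Let $P'$ consist of $P$ and the chosen jobs, and put $r'(x)=T-d_{P'}(x)$. If $\rho(x)$ is an integer then $r'(x)=\rho(x)$. Otherwise $r'(x)$ is equally likely to be $\rho(x)-1/2$ or $\rho(x)+1/2$. In particular $r'(x)\ge0$. Call $x$ {\em active} if $r'(x)>0$; this has probability $\min\{1,\rho(x)\}$.

Let $v\in A'$. As (\ref{e1}) fails, the expected number of active neighbors of $v$ is less than $T$. Only the machines with $\rho(x)=1/2$ have a random status, and if two of them end the same trail then exactly one is active. So this number is a constant plus a sum of independent indicators, and it shares trails with at most $16T^3$ other such sums. By Lemma \ref{conc} we can fix an outcome in which every $v\in A'$ has at most $T+\sqrt T\ln T$ active neighbors.

Delete the edges between $A'$ and the inactive machines. Apply Lemma \ref{round} to the remaining edges at $A'$, with all weights equal to $1-T^{-1/3}$, and keep only the selected ones. Now all jobs in $A'$ have degree at most $T$. By (\ref{e2}), every active machine satisfies
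$$d_{A'}(x)\ge2r'(x)+g(T)-2KT^{2/3}-2.$$

\medskip\noindent{\bf Step 3: splitting.}
By Lemma \ref{round} with weights $1/2$, split the edges at $P'$ into graphs $H_1,H_2$ in which all jobs of $P'$ have degree $T/2$ and
$$r_i(x):=T/2-d_{H_i}(x)\in\{\lfloor r'(x)/2\rfloor,\lceil r'(x)/2\rceil\}.$$
Partition $A'$ at random into $A_1$ and $A_2$. By Lemma \ref{conc} we may assume that $d_{A_i}(x)\ge d_{A'}(x)/2-\sqrt{KT}\ln T$ for all $x$ and $i$. If $r_i(x)>0$ then $x$ is active, and so
$$d_{A_i}(x)\ge2r_i(x)+g(T)/2-KT^{2/3}-2-\sqrt{KT}\ln T\ge2r_i(x)+g(T/2).$$
Here we used $g(T)/2-g(T/2)\ge0.09KT^{3/4}$. The last inequality therefore holds for all $K\ge1$ once $T$ exceeds an absolute constant, so the choice of $T_0$ is not circular.

Apply the induction hypothesis to $H_i$ together with the edges at $A_i$, for $i=1,2$, and concatenate the two schedules. The machines and the jobs in $P'$ see all the colors $1,\dots,T$. Every other job has edges in at most one of the two schedules, and so sees an interval.
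\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.}\,
Put $q=4K+16$, and suppose that all degrees in $G$ are at most $\Delta$, where $\Delta$ is large. Let $T$ be the power of $2$ with $\Delta/q\le T<2\Delta/q$. Lemma \ref{conc}, applied to a random partition, gives a partition $V_1,\dots,V_q$ of the vertices in which every vertex has at most $2T$ neighbors in each part.

For $i=1,\dots,q$ in turn, take as machines the vertices of $V_i$ whose current degree exceeds $\Delta/2$, and as jobs the vertices outside $V_i$. Every machine is adjacent to at least $\Delta/2-2T\ge(K+2)T$ jobs. Lemma \ref{main} with $P=\emptyset$ gives a schedule of length $T$, which we remove from the graph.

After these $q$ steps all degrees are at most $\max\{\Delta/2,\Delta-T\}\le(1-1/q)\Delta$. Repeating this $O(\log\Delta)$ times leaves a graph of bounded degree, which is a union of a bounded number of matchings. \hfill$\Box$

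\subsection{The biregular case}

We now have to cover almost all the edges at a job, rather than just use some of them. The plan follows Euclid's algorithm. From an $(a,b)$-biregular graph with $b\ge64a$ we remove schedules until the machines have degree $b'\le a/64$ and most surviving jobs are untouched. Then we exchange the roles of jobs and machines. The machine sets on each side are nested, so schedules from different rounds can be concatenated. The shrinking vertex sets resemble the vortices of iterative absorption \cite{BG}.

The degrees have to be controlled up to an additive constant, and the first lemma provides this control. Its proof applies the Local Lemma to connected sets, a device of Frieze and Molloy \cite{FM} and Bilu and Linial \cite{BL} that was used for hypergraphs in \cite{BST}.

\begin{lemma}\label{link}
Let $s$ be large. Let $F$ be a bipartite graph in which all jobs have degree $2s$ and each machine $x$ has degree $d(x)\in[s^{0.8},s^2]$. Then $F$ has a subgraph $F_0$, with job degrees in $\{0,s\}$ and $d_{F_0}(x)=(0.01\pm s^{-0.1})d(x)$, with the following property. For any real numbers $t(x)=(0.495\pm0.001)d(x)$, the graph $F-F_0$ has a subgraph $F_1$ with job degrees in $\{0,s\}$ and $d_{F_1}(x)=t(x)\pm4$ for every machine $x$.
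\end{lemma}

\begin{proof}
Put $p=0.01$ and $\eta=s^{-0.1}$. Divide the edges at each job into two {\em stars} of $s$ edges. Mark each job, together with its stars, independently with probability $2p$. At a marked job put one of the stars, chosen at random, in $F_0$, and call the other {\em movable}.

We claim that with positive probability each machine $x$ lies in $(p\pm\eta)d(x)$ movable stars and in $(p\pm\eta)d(x)$ stars of $F_0$, and every set $X$ of machines satisfies
\begin{equation}\label{e3}
\#\{\mbox{marked stars meeting }X\}\le2p\cdot\#\{\mbox{stars meeting }X\}+\eta\sum_{x\in X}d(x).
\end{equation}
Join two machines if they have a common neighbor. The resulting graph has maximum degree at most $2s^3$. Both sides of (\ref{e3}) are additive over the components of $X$, so it suffices to consider connected sets. Let $E_X$ be the event that (\ref{e3}) fails or, when $X$ is a single machine, that one of the two degree conditions fails. Hoeffding's inequality gives $\Pr[E_X]\le\exp(-\sqrt s|X|)$.

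The event $E_X$ is independent of the family of all $E_Y$ with $Y$ at distance at least $2$ from $X$. Each machine lies in at most $(2es^3)^k$ connected sets of size $k$. With $z_Y=s^{-8|Y|}$, the sum of $z_Y$ over the connected sets within distance $1$ of $X$ is thus at most $3s^3|X|\sum_{k\ge1}(2es^{-5})^k\le|X|/2$. Hence $z_X\prod_Y(1-z_Y)\ge s^{-8|X|}e^{-|X|}\ge\Pr[E_X]$, and the general Local Lemma proves the claim. Fix such an outcome.

For a set $R$ of machines, let $y_\sigma$ be the fraction of the edges of a star $\sigma$ that end in $R$, and put $Y=\sum_\sigma y_\sigma=\frac1s\sum_{x\in R}d(x)$. For $y\in[0,1]$ define
$$h(y)=1-(1-1/s)^{sy},\qquad\psi(y)=h(y)-yh(1),\qquad m(y)=\min\{y,1-y\}.$$
The function $\psi$ is concave and vanishes at $0$ and $1$. Also $|\psi'|\le1$ and $\psi(1/2)>1/14$, so $m/7\le\psi\le m$. A random subset $X$ of $R$, containing each element independently with probability $1/s$, meets $\sigma$ with probability $h(y_\sigma)$. Taking expectations in (\ref{e3}), and using $\sum_{\sigma\ {\rm marked}}y_\sigma\ge(2p-2\eta)Y$, we get
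\begin{equation}\label{e4}
\sum_{\sigma\ {\rm marked}}\psi(y_\sigma)\le2p\sum_\sigma\psi(y_\sigma)+3\eta Y.
\end{equation}

Now let $t$ be given, and put $F'=F-F_0$. Then
\begin{equation}\label{e5}
|2t(x)-d_{F'}(x)|\le(0.002+\eta)d(x).
\end{equation}
Consider the subgraphs $F_1$ that consist of some of the movable stars and any $s$ edges at each unmarked job. Choose one that minimizes $\sum_xr(x)^2$, where $r=t-d_{F_1}$. Suppose that $M=\max|r(x)|>4$. Replacing $F_1$ by $F'-F_1$ and $t$ by $d_{F'}-t$ preserves (\ref{e5}) and minimality, and changes the sign of $r$. So we may assume that $r(x_0)=M$ for some $x_0$.

Draw an arc from $x$ to $x'$ if some unmarked job $v$ has $vx\in F'-F_1$ and $vx'\in F_1$. Let $R$ be the set of machines reachable from $x_0$. Switching edges along a path from $x_0$ to $x\ne x_0$ lowers $r(x_0)$ by one, raises $r(x)$ by one, and changes no other degree. By minimality, $r\ge M-1$ on $R$. We estimate
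$$Z=\frac1s\sum_{x\in R}\bigl(2d_{F_1}(x)-d_{F'}(x)\bigr)$$
in two ways. Since $r>0$ on $R$, (\ref{e5}) gives $Z\le(0.002+\eta)Y$.

At an unmarked job, either all its edges to $R$ are in $F_1$, or all its $F_1$-edges end in $R$. If its stars have values $y$ and $y'$, its contribution to $Z$ is therefore at least $\min\{y+y',2-y-y'\}\ge\psi(y)+\psi(y')$.

A movable star with $y_\sigma\ge2/3$ belongs to $F_1$. Indeed, the average of $r$ over its machines is at least $\frac23(M-1)-\frac13M>\frac12$, so otherwise adding it would decrease $\sum r(x)^2$. Such a star contributes $y_\sigma$ to $Z$. Any other movable star contributes at least $-y_\sigma\ge y_\sigma-4m(y_\sigma)$. In both cases the contribution is at least $y_\sigma-28\psi(y_\sigma)$. By (\ref{e4}), and since $58p<1$,
$$Z\ge\sum_\sigma\psi(y_\sigma)-29\sum_{\sigma\ {\rm marked}}\psi(y_\sigma)+(p-\eta)Y\ge(0.01-88\eta)Y.$$
As $Y>0$ and $s$ is large, the two estimates contradict each other.
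\end{proof}

The next lemma obtains the same precision while splitting only a few jobs.

\begin{lemma}\label{extract}
Let $s$ be large, $0<\rho\le0.9$, $s^{0.81}\le\ell\le D/100$ and $D\le s^{1.1}$. Suppose that all job degrees lie in $[2s,2s+20]$, and that each machine $x$ has a target $t(x)\in[D/3,D]$ with $t(x)=\rho d(x)\pm\ell/10^4$. Then there is a subgraph with machine degrees $t(x)\pm4$ in which each job keeps none, all, or exactly $s$ of its edges. Moreover, in the original graph each machine has at most $\ell$ neighbors of the last kind.
\end{lemma}

\begin{proof}
If $\rho<1/s$, use Lemma \ref{bf} with proportion $\rho s$ to pass to a subset of the jobs, and replace $\rho$ by $1/s$. This changes $\rho d(x)$ by at most $3$. Thus we may assume that $d(x)\le2s^{2.1}$ for all $x$.

Put $\pi=\rho\ell/(2D)$. Place each job independently in a set $P$ with probability $\pi$, in a set $Q$ with probability $\rho-0.495\pi$, and otherwise in neither. By Lemma \ref{conc} we may assume that all $d_P(x)$ and $d_Q(x)$ are within $s^{0.6}$ of their expectations. Use Lemma \ref{round}, with equal weights at each job, to reduce the degrees in $P$ to $2s$, and call the graph of the remaining edges at $P$ by $F$. Each machine loses at most $10d_P(x)/s+1$ edges. Consequently $\ell/7\le d_F(x)\le d_P(x)\le\ell$, and
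$$t(x)-d_Q(x)=0.495d_F(x)\pm(\ell/10^4+3s^{0.6})=(0.495\pm0.001)d_F(x).$$
Apply Lemma \ref{link} to $F$ with these targets, and add all the edges at $Q$.
\end{proof}

For the rest of this section put $C=10^{50}$ and $N=10^5C$. When we cut the edges at a job into {\em pieces}, we treat each piece as a separate job in applications of the lemmas above.

\begin{lemma}\label{blocks}
Let $T$ be a large integer, $U=2T+60$, and let $k\ge63C$ be an integer. Let $H$ be a bipartite graph whose job degrees are multiples of $2U$ not exceeding $CU$, and whose machine degrees are $k(T+15\pm3)$. Then $H$ contains at most $8N$ edge-disjoint schedules that together cover all but at most $60d_H(v)/U$ edges at each job $v$.
\end{lemma}

\begin{proof}
{\bf Case 1:} $k\le4N$. In this case we assume only that the job degrees are multiples of $U$ not exceeding $CU$, and that the machine degrees are $k(T+15\pm4)$. We find $k$ schedules of length $T$.

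Cut the edges at each job into pieces of size $U$. For each job choose $j\in\mathbb Z_k$ at random, and give its pieces the {\em positions} $j,j+63,j+126,\dots$. Since $k\ge63C$, any $63$ cyclically consecutive positions contain at most one piece of each job. By Lemma \ref{conc} we may assume that every machine has $(1+o(1))T$ edges in each position, where $o(1)$ refers to $T\to\infty$.

For each $j\in\mathbb Z_k$ in turn, remove a set $S_j$ consisting of one edge from every piece in positions $j-62,\dots,j-3$. Do this by Lemma \ref{round}, weighting each edge by the reciprocal of the current size of its piece. The total weight at a machine is $30+o(1)$, so $d_{S_j}(x)=30\pm1$.

All pieces now have size $2T$. Let $F^j$ be the graph of the pieces in position $j$, and put
$$\tau(x)=\frac1k\sum_jd_{F^j}(x)=T-15\pm5.$$
Let $F^j_0$ be given by Lemma \ref{link} with $s=T$. Define targets by $t_0(x)=0.495T$ and
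$$t_j(x)-t_{j-1}(x)=\tau(x)-d_{F^{j-1}}(x)+d_{F_0^{j-1}}(x)-d_{F_0^{j-2}}(x).$$
The right hand sides sum to zero over $\mathbb Z_k$, so the targets are well defined. Each right hand side is $o(T)$, so $t_j(x)=(0.495+o(1))T$. Let $F_1^j$ be the subgraph that Lemma \ref{link} gives for $t_j$, and put $F_2^j=F^j-F_0^j-F_1^j$.

In $F_1^j\cup F_2^{j-1}\cup F_0^{j-2}$ each machine has degree $\tau(x)\pm8$, which lies between $T-28$ and $T-2$. Add edges of $S_j$ to make all these degrees $T$. The resulting graph uses only positions $j-62,\dots,j$, so each original job has degree $0$, $1$ or $T$ in it. It is therefore a schedule. Only edges of the sets $S_j$ remain uncovered, at most $60$ from each piece.

\medskip\noindent{\bf Case 2:} $k>4N$. Write $k=\sum_uk_u$ with integers $k_u\in[N,2N]$. Arrange the indices $u$ as the nodes of a rooted binary tree in which the subtree of each child has at most half as many nodes as the subtree of its parent. Put $a=CU$ and $\delta(x)=d_H(x)/k$.

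We partition the jobs into sets $Q_u$ so that, for all $u$ and $x$,
$$e_u(x):=\sum_{u'}\bigl(d_{Q_{u'}}(x)-k_{u'}\delta(x)\bigr)\quad\mbox{satisfies}\quad|e_u(x)|\le6a,$$
where $u'$ ranges over the subtree of $u$. At the root $e_u=0$. Working downwards, divide the jobs of a subtree among its root and the subtrees of its children, in proportion to their sums of $k_{u'}$. This takes at most two applications of Lemma \ref{bf}. A child's proportion is at most $2/3$, so its error is at most $\frac23\cdot6a+2a=6a$. In particular $d_{Q_u}(x)=k_u\delta(x)\pm18a$.

For $u$ other than the root, put $l_u=\lfloor0.495k_u\rfloor$ and $t_u=l_u\delta+e_u$; at the root put $l_u=0$. We have
$$|t_u(x)-0.495d_{Q_u}(x)|\le16a\le0.001d_{Q_u}(x).$$
Cut the edges at $Q_u$ into pieces of size $2U$, apply Lemma \ref{link} with $s=U$ and targets $t_u$, and hand the resulting graph $F_1$ to the parent of $u$. For every node $u$, let $H_u$ consist of the edges at $Q_u$ that were not handed on, and the edges received from its children. The terms $e_u$ cancel, and
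$$d_{H_u}(x)=k'_u\delta(x)\pm12,\qquad\mbox{where }\ k'_u=k_u-l_u+\sum_{u'\ {\rm child\ of}\ u}l_{u'}\in[N/2,4N].$$
So Case 1 applies to each $H_u$. Two of these graphs share a job only if their nodes are parent and child. For each $i\le4N$, concatenate the $i$-th schedules of the nodes of even depth, and separately those of the nodes of odd depth. This gives at most $8N$ schedules.
\end{proof}

The graphs that arise during the algorithm are biregular up to small errors and a few vertices of half the usual degree.

\begin{defin}
For reals $a,b$, an {\em $(a,b)$-graph} is a bipartite graph whose vertices are labelled {\em heavy} or {\em light} as follows. Heavy jobs have degree $a\pm8$, light jobs have degree $a/2\pm13$, and every job has at most $a^{0.9}$ light neighbors. The same three conditions hold for the machines with $b$ in place of $a$.
\end{defin}

\begin{lemma}\label{step}
Let $a$ be large and $b\ge64a$. Let $G$ be an $(a,b)$-graph, and suppose that $b\le2Ca$ or that $G$ has no light vertices. Then $G$ is an edge-disjoint union of

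\noindent (i) a graph $G'$ that becomes a $(b',a)$-graph, with $64b'\le a\le2Cb'$, when jobs and machines exchange roles;

\noindent (ii) at most $8N$ schedules for the set of all machines, and at most $8N$ schedules for the set of heavy machines;

\noindent (iii) a graph in which all jobs have degree at most $63C$.

\noindent The machines of $G$ keep their labels in $G'$, the light jobs of $G$ do not belong to $G'$, and every job of $G$ that is heavy in $G'$ has all its edges in $G'$.
\end{lemma}

\begin{proof}
Let $T$ be the largest integer for which $U=2T+60$ satisfies $CU\le a-26$. Choose an integer $k$ such that
$$b':=b-2k(T+15)\in[2T,5T].$$
Then $k\ge63C$ and $64b'\le a\le2Cb'$. Put $w(x)=1$ for heavy machines and $w(x)=1/2$ for light ones.

Apply Lemma \ref{extract} to the graph of the edges at the heavy jobs, with
$$s=\lfloor a/2\rfloor-4,\quad\rho=b'/b,\quad D=b',\quad\ell=(b')^{0.9},\quad t(x)=w(x)b'.$$
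This is allowed because $\rho\le1/C$, so that $|t(x)-\rho d(x)|\le\rho(b^{0.9}+13)\le\rho^{0.1}\ell+1\le\ell/10^4$. Let $G'$ be the resulting subgraph without its isolated jobs. Label a job heavy in $G'$ if it kept all its edges, and light otherwise. Then (i) and the last sentence of the lemma hold.

In $H=G-G'$ the job degrees are $0$, $a\pm8$ or $a/2\pm13$, and the machine degrees are $2w(x)k(T+15)\pm17$. Use Lemma \ref{round}, with equal weights at each job, to reduce the nonzero job degrees to $CU$ and $CU/2$, respectively. A job loses at most $3C$ edges, and at most a $3/U$ fraction of its edges. So a machine loses at most $3w(x)k+2$ edges, and now
$$d_H(x)=2w(x)k(T+15\pm2).$$
If $G$ has no light vertices, Lemma \ref{blocks} with $2k$ in place of $k$ completes the proof.

Otherwise $b=O(a)$. At each job of positive degree set aside $4U$ edges. Include its at most $a^{0.9}$ edges to light machines, and select the others by Lemma \ref{round} with equal weights at each job. For a job of degree $CU$ these weights are $4/C+O(a^{-0.1})$. Each machine has only $O(a^{0.9})$ neighbors of degree $CU/2$. Hence a heavy machine $x$ has $(1-4/C)d_H(x)+O(a^{0.9})$ edges that were not set aside.

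Cut the edges that were not set aside into pieces of size $4U$. Apply Lemma \ref{extract} to these pieces and the heavy machines, with
$$s=2U,\quad\rho=\frac1{2-8/C},\quad D=2kT,\quad\ell=D/100,\quad t(x)=d_H(x)/2.$$
Call the resulting subgraph $H_2$, and put $H_1=H-H_2$. In both graphs the job degrees are multiples of $2U$. All machines have degree $k(T+15\pm3)$ in $H_1$, and so do the heavy machines in $H_2$. Apply Lemma \ref{blocks} to $H_1$ and to $H_2$. This leaves at most $60C$ further edges uncovered at each job.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t2}.}\,
A bipartite graph with an orientation of maximum outdegree $d$ is a union of $2d$ star forests: for each side and each $i\le d$, take the $i$-th outgoing edges of the vertices on that side. Star forests have interval colorings.

We first show that every graph $G_1$ satisfying the hypotheses of Lemma \ref{step} has bounded thickness. Apply the lemma repeatedly, obtaining $G_{i+1}$ from $G_i$ in round $i$, until the job degrees are too small for it to apply. If a job has an edge outside $G_{i+1}$ in round $i$, then it either disappears or becomes light, and in the latter case it disappears in round $i+2$, if that round takes place. So a vertex loses edges as a job in at most two rounds, and if there are two, they differ by $2$.

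Orient the edges in part (iii) of each round, and those of the final graph, away from the jobs. The outdegrees are bounded, so these edges form a bounded number of star forests.

In each round, number the schedules of each of the two kinds in (ii). Group all the schedules according to their kind, their number, and the residue of their round modulo $4$. This gives at most $64N$ groups. Within a group the same side of the graph plays the role of the machines, the machine sets decrease from round to round, and no job has edges in two schedules. Concatenation therefore gives an interval coloring of each group, and $\theta(G_1)=O(1)$.

Now let $G$ be $(a,b)$-biregular with $a\le b$, with sides $A$ and $B$ of degrees $a$ and $b$. If $a$ is bounded, use star forests. If $a$ is large and $b\ge64a$, the argument above applies directly. It remains to treat the case that $a$ is large and $b<64a$.

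Label all vertices heavy. In stage $j=1,\dots,6$, split each current graph $H$ into a subgraph and its complement by Lemma \ref{extract}. Take the heavy vertices of $B$ as jobs and $A$ as machines, with
$$s=\lfloor b/2\rfloor-4,\quad\rho=1/2,\quad D=a/2^{j-1},\quad\ell=\ell_j=b^{0.82+0.01j},\quad t(x)=d_H(x)/2.$$
In both parts, discard the isolated vertices and label light the vertices of $B$ that were split. The hypotheses hold at stage $j$ because each vertex of $A$ has at most $\ell_1+\dots+\ell_{j-1}=o(\ell_j)$ light neighbors. After that stage the degrees in $A$ are $a/2^j\pm8$. We end with $64$ graphs. With $A$ as the set of jobs, each is an $(a/64,b)$-graph satisfying the hypotheses of Lemma \ref{step}, and so has bounded thickness. \hfill$\Box$

\section{The lower bound}

{\bf Proof of Theorem \ref{t3}.}\,
The graph is built from a standard family of hash functions. Let $\mathbb F$ be the field with $q=4^L$ elements, and for $1\le i\le L$ fix an additive surjection $\pi_i:\mathbb F\to\mathbb Z_2^i$. One side of $G$ is $A=\mathbb F^2$. The other side $B$ is the disjoint union of the layers $B_i=\mathbb F\times\mathbb Z_2^i$. Join $(u_1,u_2)\in A$ to $(\lambda,\pi_i(u_2+\lambda u_1))\in B_i$ for all $\lambda$ and $i$. Every vertex of $A$ has $q$ neighbors in each layer, so $G$ has $Lq^3$ edges. Also $|B|<2^{L+1}q\le q^2$, so $G$ has at most $2\cdot16^L$ vertices.

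Two vertices $u,v\in A$ with $u_1\ne v_1$ have $q/2^i$ common neighbors in $B_i$. If $u_1=v_1$, they have $q$ common neighbors there when $\pi_i(u_2)=\pi_i(v_2)$, and none otherwise. Thus for $S\subseteq A$ we have $\sum_{x\in B_i}d_S(x)^2\le(q|S|^2+q^2|S|)/2^i$. The average of $d_S$ over $B_i$ is $|S|/2^i$, so
\begin{equation}\label{e6}
\sum_{x\in B_i}\left(d_S(x)-\frac{|S|}{2^i}\right)^2\le\frac{q^2|S|}{2^i}.
\end{equation}

Let $H$ be a subgraph with an $\alpha$-interval coloring. Partition the integers into {\em windows} of $\alpha qL$ consecutive colors. For a window $J$, let $S_J$ be the set of vertices of $A$ that see a color in $J$. Each vertex of $A$ sees at most two windows, so $\sum_J|S_J|\le2q^2$.

Put $h=qL/2$. Call an edge of $H$ with end $x\in B$ and color in $J$ {\em sparse} if $x$ sees fewer than $h$ colors in $J$, and {\em dense} otherwise. A vertex $x\in B$ sees at most $d_H(x)/(qL)+2$ windows. Hence the number of sparse edges is at most
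$$|E(H)|/2+qL|B|\le|E(H)|/2+q^3.$$
To count the dense edges, fix a window $J$, write $S=S_J$, and consider two kinds of layers.

\medskip\noindent{\bf Case 1:} $|S|/2^i\le h/2$. If $x\in B_i$ has a dense edge with color in $J$, then $d_S(x)\ge h$, and so $d_S(x)\le\frac4h(d_S(x)-|S|/2^i)^2$. By (\ref{e6}), these layers together have at most $4q^2|S|/h\le8q|S|$ dense edges with colors in $J$.

\medskip\noindent{\bf Case 2:} $|S|/2^i>h/2$, that is, $2^i<4|S|/(qL)$. Since the coloring is proper, at most $\alpha qL|B_i|=\alpha q^2L2^i$ edges at $B_i$ have colors in $J$. Summing the geometric series, these layers together have at most $8\alpha q|S|$ such edges.

\medskip
Summing over the windows gives at most $32\alpha q^3$ dense edges. Therefore $|E(H)|\le2(32\alpha+1)q^3\le66\alpha|E(G)|/L$. \hfill$\Box$

\section{Open Problems}

The constants in Theorems \ref{t1} and \ref{t3} are far apart, and we do not know whether $\theta(n)/\log n$ converges.

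A graph is $c$-nearly regular, in the terminology of \cite{AKS}, if its maximum degree is at most $c$ times its minimum degree. Is the thickness of such graphs bounded in terms of $c$, perhaps by $O(\log2c)$? Theorem \ref{t3} shows that this would be best possible. The proof of Theorem \ref{t2} does not answer the question, since it needs the degrees to be prescribed up to an additive constant.

Hansen's conjecture, which says that one can take $c_2=1$, remains open. Any proof will have to use the absence of multiple edges, as the following example shows. Join each of $u_1,u_2,u_3$ to $x$ by one edge and to $y$ by five parallel edges, and join each of $v_1,v_2$ to $x$ by six parallel edges. This multigraph is $(6,15)$-biregular. Suppose that it has an interval coloring, in which $y$ sees the colors $1,\dots,15$, and let $\gamma_1<\gamma_2<\gamma_3$ be the colors of the edges $xu_i$.

Each $u_i$ sees six consecutive colors, five of them on edges to $y$. So one of the $u_i$ sees $[0,5]$ or $[1,6]$, and another sees $[10,15]$ or $[11,16]$. The third sees $7,8,9$, a color below these and a color above them, so it sees $[5,10]$ or $[6,11]$. Each $\gamma_i$ lies outside $[1,15]$ or in two of these three intervals, and hence belongs to $\{0,5,6,10,11,16\}$.

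At $x$, consecutive $\gamma_i$ are separated by whole blocks of six colors, so $\gamma_2-\gamma_1\equiv\gamma_3-\gamma_2\equiv1\pmod6$. This forces $\gamma_1\equiv4$ and $\gamma_3\equiv0\pmod 6$. But then $\gamma_1\ge10$ and $\gamma_3\le6$, a contradiction.

\end{document}
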